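\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\hX{\widehat X}
\def\CH{{\rm CH}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\For{{\rm For}}
\def\Ind{{\rm Ind}\,}
\def\MHM{{\rm MHM}}
\def\Pic{{\rm Pic}}
\def\Sym{{\rm Sym}}
\def\codim{{\rm codim}\,}
\def\simto{\buildrel\sim\over\to}
\def\sect#1{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\def\no#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof.} }

\begin{document}
\title{On Chow Groups as Extension Groups of Mixed Tate Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $X$ be a smooth connected variety over a subfield $k$ of $\bC$.
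According to a conjecture of Beilinson [2], cycles modulo rational
equivalence are higher extensions of sheaves: in a suitable abelian category
one should have
$$
\CH^p(X)_{\bQ}=\Ext^{2p}(\bQ_X,\bQ_X(p)).
\leqno(0.1)
$$
Saito [14] gave axioms for a theory $\cM$ of mixed sheaves, the basic example
being mixed Hodge Modules, and defined a cycle map
$$
cl:\CH^p(X)_{\bQ}\to H^{2p}_{\cM}(X,p):=
\Hom_{D^b\cM(X)}(\bQ_X,\bQ_X(p)[2p]).
\leqno(0.2)
$$
For sheaves of geometric origin he deduced its surjectivity from a conjecture
of Hodge type for all smooth projective varieties [14, 8.9]. He obtained
injectivity for $p\le2$ after passing to a subcategory, and a conditional
inductive statement for larger $p$ [14, 8.12].

We prove that the cycle map is bijective for every $p$, with no conjectural
input, if the extensions are taken in the Serre subcategory generated by the
objects $\bQ(n)$ and $X$ is allowed to be blown up.

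Let $Y$ run over the smooth quasi-projective varieties with a proper
birational morphism to $X$. Let $\cC(Y)$ be the heart of the classical
$t$-structure on $D^b\cM(Y)$. Its objects are constructible sheaves with a
mixed structure. Using pull-backs, put
$$
\CH^p(\hX)_{\bQ}=\varinjlim\CH^p(Y)_{\bQ},\qquad
\cC(\hX)=\varinjlim\cC(Y).
$$
The first group is the b-Chow group of [10], and it contains
$\CH^p(X)_{\bQ}$ as a canonical direct factor. Let $\cT(\hX)$ be the smallest
full subcategory of $\cC(\hX)$ which contains the $\bQ(n)$, $n\in\bZ$, and is
stable by subquotients and extensions. We call its objects {\it Tate sheaves}.

We assume that (0.2) is bijective for $p=0$ and injective for $p=1$. This is
known for mixed Hodge Modules over $\bC$, for Saito's systems of realizations
over $k$, and for their subcategories of geometric origin. See (1.2).

\no{Theorem 1.} {\it The cycle map lifts to an isomorphism of graded rings
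$$
\bigoplus_p\CH^p(\hX)_{\bQ}\simto
\bigoplus_p\Ext^{2p}_{\cT(\hX)}(\bQ,\bQ(p)),
\leqno(0.3)
$$
and $\Ext^i_{\cT(\hX)}(\bQ,\bQ(p))=0$ for $i>2p$. If $X$ is proper of
dimension $n$, then}
$$
\CH_0(X)_{\bQ}=\Ext^{2n}_{\cT(\hX)}(\bQ,\bQ(n)).
\leqno(0.4)
$$

In particular the right hand side of (0.3) does not depend on $\cM$. For
mixed Hodge Modules, injectivity is a form of Abel's theorem in arbitrary
codimension: a cycle is torsion modulo rational equivalence if and only if an
extension class of Hodge--Tate sheaves vanishes. By surjectivity, every such
extension of length $2p$ of $\bQ$ by $\bQ(p)$ comes from a cycle. No condition
of geometric origin is imposed on the sheaves. The group (0.4) contains the
whole Albanese kernel, which is lost in $D^b\MHM(X)$.

The proof uses a presentation of the left hand side of (0.3).

\no{Theorem 2.} {\it The ring $\bigoplus_p\CH^p(\hX)_{\bQ}$ is the quotient
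of $\Sym\,\CH^1(\hX)_{\bQ}$ by the ideal generated by the products $A\cdot B$,
where $A,B$ are effective divisors with disjoint supports on some $Y$.}

\medskip
Generation by divisors is due to Vishik [15, \S6.1] and to
Molcho--Pandharipande--Schmitt [12, \S7]. The determination of the relations
appears to be new.

The expectation that Tate objects suffice to compute motivic cohomology goes
back to [2] [5]; see also [14, 8.14]. With finite coefficients, Positselski
[13] constructed an exact category of Artin--Tate sheaves, and reduced the
comparison of its extension groups with motivic cohomology to a Koszulity
conjecture for fields. The way in which Chow groups arise in \S4, as the last
cohomology group of a complex of Gersten type, is that of Bloch's formula and
of [6]. It has been applied to Deligne cohomology (see [1]) and to tropical
cohomology [11]. In our situation the required purity theorem has to be proved
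inside the category of Tate sheaves, which is not stable by direct images in
general. We do this along divisors with normal crossings, by means of the
logarithmic sheaves of [3].

We do not prove that (0.2) is bijective for all sheaves of geometric origin,
and we obtain no new case of the Hodge or Bloch--Beilinson conjectures.
Theorem 1 turns the bijectivity of (0.2) into a comparison between two
categories of sheaves, see (4.7). We also do not know whether the blow-ups can
be avoided.

Tate sheaves are introduced in \S1, and purity is proved in \S2. Theorem 2 is
proved in \S3, and Theorem 1 in \S4.

\sect{\S1. Tate Sheaves}

\noindent{\bf 1.1.}
Let $\cM$ be a theory of $\bQ$-mixed sheaves on the varieties over $k$
[14, \S1]. We write $\bQ_Y$ for the constant object, and $\bQ_{A|Y}$ for the
extension by zero of $\bQ_A$ from a locally closed subset $A$ of $Y$. Put
$$
H^i_{\cM}(A|Y,p)=\Hom_{D^b\cM(Y)}(\bQ_{A|Y},\bQ_Y(p)[i]),
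$$
and write $H^i_{\cM}(Y,p)$ if $A=Y$. The following results of [14] will be
used.

\smallskip\noindent
(a) The categories $D^b\cM(Y)$ have the six operations, with the usual
adjunctions and localization triangles. These commute with the functor $\For$
to complexes of sheaves on $Y(\bC)$ [14, \S\S2--4].

\smallskip\noindent
(b) There is a $t$-structure on $D^b\cM(Y)$ which corresponds under $\For$ to
the classical one. On its heart $\cC(Y)$ the functor $\For$ is exact and
faithful [14, 7.12]. Hence pull-back, extension by zero and $\otimes$ are
exact on these hearts. We denote the cohomology functors by $\cH^q$.

\smallskip\noindent
(c) Objects of $\cM(Y)$ have a finite weight filtration $W$. Morphisms are
strict for $W$, and the graded pieces are semisimple. If $Y$ is smooth and
connected of dimension $d$, then $\bQ_Y(n)[d]\in\cM(Y)$ is pure of weight
$d-2n$ [14, 1.1, 6.5, 6.6].

\smallskip\noindent
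(d) If $i:S\to Y$ is an embedding of smooth varieties of codimension $c$, then
$i^!\bQ_Y=\bQ_S(-c)[-2c]$ [14, (7.6.5)]. Thus
$$
H^i_{\cM}(S|Y,p)=H^{i-2c}_{\cM}(S,p-c),
\leqno(1.1.1)
$$
which vanishes for $i<2c$.

\smallskip\noindent
(e) The map (0.2) commutes with pull-backs and proper direct images [14, 8.2].
The class of a smooth closed subvariety is the image of $1$ under the Gysin
map given by (1.1.1), and $\For$ sends it to the topological cycle class.

\no{1.2.} We assume from now on that, for every smooth connected
quasi-projective $Y$,
$$
H^0_{\cM}(Y,0)=\bQ,
\leqno(1.2.1)
$$
$$
cl:\Pic(Y)_{\bQ}\to H^2_{\cM}(Y,1)\quad\hbox{is injective.}
\leqno(1.2.2)
$$

\noindent{\it Remark.} It suffices to check this for projective $Y$. Indeed,
take a smooth projective compactification $\overline Y$ and apply (1.1.1) to a
stratification of the boundary. We get
$H^0_{\cM}(\overline Y,0)=H^0_{\cM}(Y,0)$. It then follows that the kernel of
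$H^2_{\cM}(\overline Y,1)\to H^2_{\cM}(Y,1)$ is spanned by the classes of the
boundary divisors.

Condition (1.2.1) holds if $k$ is algebraically closed [14, (7.13.6)], and for
any $k$ in the examples (iii)--(v) of [14, 1.8], by Remark (iii) of [14, 8.5].
Condition (1.2.2) holds whenever $\For$ factors through mixed Hodge Modules on
$Y_{\bC}$, as it does in all the examples of [14, 1.8]. This follows from
Abel's theorem for divisors and the injectivity of
$\Pic(Y)_{\bQ}\to\Pic(Y_{\bC})_{\bQ}$. Both conditions pass to the
subcategories of geometric origin.

\no{1.3.} Let $S$ be smooth, connected and quasi-projective, of dimension $d$.
Let $\cT_0(S)$ be the full subcategory of $\cC(S)$ formed by the successive
extensions of the objects $\bQ_S(n)$.

By (c) and (1.2.1), $\bQ_S(n)[d]$ is simple in $\cM(S)$. Extensions in either
heart are given by the same distinguished triangles, so $\cT_0(S)[d]$ is a
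Serre subcategory of $\cM(S)$. Kernels and cokernels of morphisms of local
systems are the same, up to the shift, for the two $t$-structures. Hence
$\cT_0(S)$ is stable by kernels, cokernels and extensions in $\cC(S)$. We index
$W$ so that $\bQ_S(n)$ has weight $-2n$.

If the objects of an abelian category $\mathcal A$ have finite length, then
$\Ind\mathcal A$ is locally noetherian. It has injective hulls, filtered
inductive limits of injectives are injective, and the Yoneda groups $\Ext^i$ of
$\mathcal A$ can be computed in $\Ind\mathcal A$ (cf.\ [8]).

\no{1.4. Lemma.} {\it We have $\Ext^i_{\cT_0(S)}(\bQ_S,\bQ_S(n))=0$ for
$i>n$.}

\pf Let $M\in\Ind\cT_0(S)$ have weights $\ge2a$, and let $I$ be its injective
hull. Then $W_{2a-1}I$ meets $M$ trivially, so it is zero. Hence $W_{2a}I$ is
semisimple, and is therefore contained in the essential subobject $M$. All
weights being even, $I/M$ has weights $\ge2a+2$. By induction, the $i$-th term
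of the minimal injective resolution of $\bQ_S(n)$ has weights $\ge2(i-n)$. For
$i>n$ it receives no nonzero morphism from $\bQ_S$.

\no{1.5. Definition.} A {\it pair} $(Y,D)$ consists of a smooth connected
quasi-projective variety $Y$ and a reduced divisor $D$ with normal crossings,
whose irreducible components $D_a$ are smooth. Its {\it strata} are the
connected components of the sets
$\bigcap_{a\in I}D_a\setminus\bigcup_{a\notin I}D_a$. Their closures are
smooth. A subset of $Y$ is {\it stratified} if it is a union of strata. We put
$$
\cT(Y,D)=\{F\in\cC(Y):F|_S\in\cT_0(S)\hbox{ for every stratum }S\}.
$$
This full subcategory is stable by kernels, cokernels, extensions and
$\otimes$. Its objects have finite length, and the simple ones are the
$\bQ_{S|Y}(n)$.

A nonempty stratified open subset, or the closure of a stratum, is again a
pair, and its strata are strata of $Y$. For these induced pairs we omit the
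divisor from the notation.

For a locally closed stratified subset $A$, put
$$
H^i_{\cT}(A|Y,p)=\Ext^i_{\cT(Y,D)}(\bQ_{A|Y},\bQ_Y(p)),
$$
and write $H^i_{\cT}(Y,p)$ if $A=Y$. These groups depend on $D$. The
connecting morphisms of short exact sequences define maps
$$
r:\Ext^i_{\cT(Y,D)}(F,G)\to\Hom_{D^b\cM(Y)}(F,G[i]),
$$
compatible with composition and with long exact sequences.

\no{1.6. Lemma.} {\it The map $r$ is bijective for $i\le1$ and injective for
$i=2$.}

\pf This is standard (cf.\ [4, 3.1]). The first assertion holds because
$\cT(Y,D)$ is full and stable by extensions. A class of degree $2$ is the
product of some $e\in\Ext^1(F,K)$ with an extension $0\to G\to E\to K\to0$. If
$r$ kills it, then $e$ lifts to $\Hom(F,E[1])=\Ext^1(F,E)$, and so the product
is zero.

\no{1.7.} Let $X$ be smooth and connected. A {\it model} of $X$ is a pair
$(Y,D)$ with a proper birational morphism $Y\to X$. We say that $(Y',D')$
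dominates $(Y,D)$ if there is a morphism $f:Y'\to Y$ over $X$ with
$f^{-1}(D)\subset D'$. By Chow's lemma and [9], the models form a directed
system. Moreover, finitely many closed subsets of $Y$ have stratified inverse
images on some dominating model.

Each $f^{-1}(D_a)$ is a union of components of $D'$. So $f$ maps every stratum
into a stratum, and it induces an exact tensor functor
$f^*:\cT(Y,D)\to\cT(Y',D')$.

\no{1.8. Proposition.} {\it We have $\cT(\hX)=\varinjlim\cT(Y,D)$, and}
$$
\Ext^i_{\cT(\hX)}(\bQ,\bQ(p))=\varinjlim_{(Y,D)}H^i_{\cT}(Y,p).
\leqno(1.8.1)
$$

\pf The limit is a full subcategory of $\cC(\hX)$ stable by cokernels and
extensions. It is contained in $\cT(\hX)$, because $\bQ_{S|Y}(n)$ is a
subquotient of $\bQ_Y(n)$.

It remains to treat a subobject $G\subset F$ in $\cC(Y)$ with $F\in\cT(Y,D)$.
The sheaf $\For\,G$ is constructible for a stratification defined over $k$
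[14, (1.1.2)]. After a change of model, it is locally constant on each stratum
$S$. Then $G|_S[\dim S]$ is a subobject of $F|_S[\dim S]$ in $\cM(S)$, and
$G|_S\in\cT_0(S)$ by (1.3).

Finally, (1.8.1) holds because a Yoneda extension, or an equivalence between
two of them, involves finitely many objects and morphisms.

\sect{\S2. Purity}

\noindent{\bf 2.1.}
On $\bG_m$ we have the logarithmic sheaves
$\bQ=L_0\subset L_1\subset\cdots$ of [14, 5.1]. Here $L_1$ is an extension of
$\bQ(-1)$ by $\bQ$ with nontrivial monodromy, and $L_m=\Sym^mL_1$. There are
exact sequences
$$
0\to\bQ\to L_m\to L_{m-1}(-1)\to0,
\leqno(2.1.1)
$$
compatible with the inclusions [14, (5.7.8--9)]. The local system underlying
$L_m$ consists of the polynomials of degree $\le m$ in $(2\pi i)^{-1}\log t$,
and the last morphism is the derivative. So, for a punctured disc $\Delta^*$
around $0$,
$$
H^0(\Delta^*,L_m)=\bQ,\qquad
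H^1(\Delta^*,L_m)\to H^1(\Delta^*,L_{m+1})\hbox{ is zero.}
\leqno(2.1.2)
$$

\no{2.2. Proposition.} {\it Let $(V,D)$ be a pair, and $i:E\to V$ a component
of $D$ which is the divisor of a regular function $t$ on $V$. Then there is a
class $u\in\Ext^2_{\cT(V)}(i_*\bQ_E(-1),\bQ_V)$ such that $r(u)$ is the Gysin
morphism, and composition with $u$ gives isomorphisms
$$
\Ext^{q-2}_{\cT(E)}(F,\bQ_E(-1))\simto\Ext^q_{\cT(V)}(i_*F,\bQ_V)
\leqno(2.2.1)
$$
for all $F\in\cT(E)$ and all $q$.}

\pf Let $j:U=V\setminus E\to V$. We first check that $\cH^qj_*$ sends $\cT(U)$
to $\cT(V)$. The objects of $D^b\cM(V)$ with all $\cH^q$ in $\cT(V)$ form a
triangulated subcategory. On the other hand, $\cT(U)$ lies in the triangulated
category generated by the $j^*\bQ_{Z|V}(n)$, where $Z$ is the closure of a
stratum of $U$. As $Z$ is transversal to $E$, (1.1)(d) shows that
$j_*j^*\bQ_{Z|V}$ is a cone of
$$
\bQ_{Z\cap E|V}(-1)[-2]\to\bQ_{Z|V}.
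$$
This proves the assertion. So $\cH^0j_*$ is right adjoint to the exact functor
$j^*:\cT(V)\to\cT(U)$, and the same holds on ind-objects.

Let $\cL=\varinjlim t^*L_m\in\Ind\cT(U)$, and define
$$
\Phi:\Ind\cT(U)\to\Ind\cT(V),\qquad \Phi(G)=\cH^0j_*(G\otimes\cL).
$$
We claim that $\Phi$ is exact and preserves injectives.

Since $\Phi$ commutes with filtered inductive limits, exactness will follow
from
$$
\varinjlim_m\cH^1j_*(G\otimes t^*L_m)=0\quad\hbox{for }G\in\cT(U).
\leqno(2.2.2)
$$
By the long exact sequence we may take $G=\bQ_{S|U}$ for a stratum $S$. Near a
point $x\in E(\bC)$, choose analytic coordinates adapted to $D$, the first one
being $t$. In these coordinates $\For\,G=\bQ_{\Delta^*}\boxtimes G'$ for a
constructible sheaf $G'$. So the stalk at $x$ of the $m$-th term of (2.2.2) is
$H^1(\Delta^*,L_m)\otimes G'_0$. The transition morphisms vanish by (2.1.2) and
the faithfulness of $\For$. This gives (2.2.2).

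If $I$ is injective, so is $I\otimes t^*L_m$. Indeed, tensoring with $t^*L_m$
has an exact left adjoint, given by the dual of $t^*L_m$ [14, 4.6]. Hence
$I\otimes\cL$ is injective by (1.3). So is $\Phi(I)$, because $j^*$ is exact.
The claim is proved.

Let $I^\bullet$ be an injective resolution of $\bQ_U$. Then $\Phi(I^\bullet)$
is an injective resolution of $\Phi(\bQ_U)$. Since $j^*i_*F=0$, adjunction
gives
$$
\Ext^q(i_*F,\Phi(\bQ_U)(n))=0\quad\hbox{for all }q,n.
\leqno(2.2.3)
$$
By (2.1.2), the natural morphism $\bQ_V\to\Phi(\bQ_U)$ becomes an isomorphism
on $E$. Restricting to $U$ and to $E$, we see that (2.1.1) induces an exact
sequence
$$
0\to\bQ_V\to\Phi(\bQ_U)\to\Phi(\bQ_U)(-1)\to i_*\bQ_E(-1)\to0.
$$
Let $u$ be its class. By (2.2.3), composition with $u$ identifies
$\Ext^{q-2}_{\cT(V)}(i_*F,i_*\bQ_E(-1))$ with the target of (2.2.1). It is
also the source of (2.2.1), because $i^*$ and $i_*$ are exact adjoint functors
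with $i^*i_*=id$.

Taking $F=\bQ_E(-1)$ and $q=2$ shows that $u\ne0$. So $r(u)\ne0$ by (1.6). By
(1.1.1) and (1.2.1), $r(u)$ is a rational multiple of the Gysin morphism, and
we rescale $u$ to make them equal.

\no{2.3. Definition.} The {\it star} $V_S$ of a stratum $S$ of $(Y,D)$ is the
union of the strata whose closures contain $S$. It is open, and a closed
stratified subset meets $V_S$ only if it contains $S$. We say that $(Y,D)$ is
{\it principal} if $\cO_Y(D_a)$ is trivial on $V_S$ for all $a$ and $S$.

\no{2.4. Lemma.} {\it For every pair $(Y,D)$ there is a principal pair
$(Y,D')$ with $D\subset D'$. In particular, the principal models are cofinal.}

\pf Let $n=\dim Y$. Choose a very ample line bundle $M_0$ such that all the
$M_a=M_0(D_a)$ are very ample. For each of $M_0$ and the $M_a$, add to $D$ the
divisors of $n+1$ general sections. By Bertini's theorem these divisors are
smooth, and we obtain a pair $(Y,D')$.

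A stratum $S$ of this pair meets at most $n$ components of $D'$. So, for each
of the line bundles, one of its $n+1$ divisors misses $S$, and hence misses
$V_S$. Thus $M_0$ and the $M_a$ are trivial on $V_S$. It follows that
$\cO_Y(H)$ is trivial on $V_S$ when $H$ is a $D_a$ or one of the added
divisors. As $H$ is smooth, at most one of its components meets $V_S$. The
assertion follows.

\no{2.5. Theorem.} {\it Let $(Y,D)$ be principal, and $S$ a stratum of
codimension $c$. Then there is an isomorphism
$$
H^i_{\cT}(S|Y,p)=\Ext^{i-2c}_{\cT_0(S)}(\bQ_S,\bQ_S(p-c))
\leqno(2.5.1)
$$
compatible with $r$ and {\rm(1.1.1)}. In particular,}
$$
H^i_{\cT}(S|Y,p)=0\quad\hbox{unless}\quad 2c\le i\le p+c.
\leqno(2.5.2)
$$

\pf Extension by zero from $V_S$ and restriction to $V_S$ are exact adjoint
functors. So we may replace $Y$ by $V_S$. Let $D_1,\dots,D_c$ be the components
containing $S$, and put $V_m=V_S\cap D_1\cap\dots\cap D_m$. Every connected
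component of $V_m$ contains $S$, so $V_m$ is connected, and $V_c=S$. By
hypothesis, $V_m$ is the divisor of a function on $V_{m-1}$. Applying (2.2) $c$
times gives (2.5.1). Then (2.5.2) follows from (1.4).

\sect{\S3. Relations among Divisors}

In this section the divisor of a model plays no role, and is omitted. Let $R$
be the quotient of $\Sym\,\CH^1(\hX)_{\bQ}$ by the ideal described in
Theorem 2, and let $\widehat R=\prod_pR^p$. A divisor or line bundle on a
model, its pull-backs, and its class in $R^1$ are denoted by the same letter.

\no{3.1. Lemma.} {\it Let $f:Y'\to Y$ be a morphism of models, $F$ an
effective divisor on $Y'$, and $N$ a line bundle on $Y$ which is trivial on the
reduced subvariety $f(F)$. Then $F\cdot N=0$ in $R$.}

\pf We use induction on $\dim f(F)$, the case $F=0$ being clear. We may assume
that $F$ is prime. Let $C=f(F)$, and let $s$ be a trivialization of $N|_C$.

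Choose a section $b_0$ of an ample line bundle on $Y$ such that $\{b_0\ne0\}$
is affine and meets $C$. On this open set, $s$ lifts to a section $\tilde s$ of
$N$. For large $m$, the section $b=b_0^m\tilde s$ extends to $Y$. Put
$b'=b_0^m$, so that $b|_C=b'|_C\,s$. Let $B,B'$ be the divisors of $f^*b$ and
$f^*b'$. Then $N=B-B'$ in $R^1$, and
$$
F\cap B=F\cap B'\quad\hbox{as subschemes of }Y'.
$$
Take a model $Y''$ over $Y'$ on which the inverse image of this subscheme is a
divisor $G$. On $Y''$, the divisors $F-G$, $B-G$ and $B'-G$ are effective, and
the first is disjoint from the other two. Hence
$$
(F-G)\cdot N=(F-G)(B-G)-(F-G)(B'-G)=0.
$$
The image of $G$ in $Y$ lies in $C\cap\{b_0=0\}$, so $G\cdot N=0$ by the
inductive hypothesis.

\no{3.2. Lemma.} {\it Let $E$ be a vector bundle on a model. On some
dominating model it has a complete flag of subbundles. If $N_1,\dots,N_e$ are
the successive quotients, then
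$$
\chi(E):=\sum_a\exp(N_a)\in\widehat R
$$
is independent of the choices.}

\pf A complete flag in the generic fiber of $E$ is a rational section of the
flag bundle. It becomes regular on a dominating model, and the resulting flag
of subbundles is determined by the generic one.

Any two complete flags of a vector space are joined by a chain in which
consecutive flags differ in only one term. So we may assume that $E$ has rank
two, with distinct line subbundles $L,L'$ and quotients $M,M'$.

The composition $L\to E\to M'$ is nonzero. Its divisor $A$ has class $M'-L$.
The subbundles $L$ and $L'$ coincide along $A$, so $A\cdot(L-L')=0$ by (3.1).
Since $L+M=L'+M'$, we get
$$
LM-L'M'=(M'-L)(L-L')=0.
$$
Thus $(L,M)$ and $(L',M')$ have the same elementary symmetric functions in $R$,
and hence the same power sums.

\no{3.3. Theorem.} {\it The natural homomorphism
$\pi:R\to\bigoplus_p\CH^p(\hX)_{\bQ}$ is bijective.}

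\pf Let $K=\varinjlim K_0(Y)_{\bQ}$. The Chern character $ch$ is a ring
isomorphism of $K$ onto the target of $\pi$ [7, Example 15.2.16]. By (3.2), $K$
is spanned by line bundles. So $\pi$ is surjective.

The function $\chi$ is additive on short exact sequences, as one sees by taking
a flag through the subbundle. It therefore defines a linear map
$K\to\widehat R$. This is a ring homomorphism, since it is multiplicative on
line bundles. For a line bundle $N$, the element $[N]-1$ of $K$ is nilpotent,
and $c_1(N)=ch(\log[N])$. Hence
$$
\chi\circ ch^{-1}(c_1(N))=\log\exp(N)=N.
$$
So $\chi\circ ch^{-1}\circ\pi$ is the inclusion of $R$ in $\widehat R$, and
$\pi$ is injective. This proves Theorem 2.

\sect{\S4. Cycle Map}

\noindent{\bf 4.1.}
Let $(Y,D)$ be a principal pair. For closed stratified subsets $B'\subset B$,
the exact sequence
$0\to\bQ_{B\setminus B'|Y}\to\bQ_{B|Y}\to\bQ_{B'|Y}\to0$ gives long exact
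sequences
$$
\to H^i(B'|Y,p)\to H^i(B|Y,p)\to H^i(B\setminus B'|Y,p)
\buildrel\partial\over\to H^{i+1}(B'|Y,p)\to
\leqno(4.1.1)
$$
for both $\cT$ and $\cM$, compatible with $r$.

Suppose that $B$ has codimension $\ge p$. Let $Z^p(B)$ be the $\bQ$-vector
space on its irreducible components of codimension $p$. By (1.1.1) and (2.5),
the strata of codimension $>p$ contribute nothing in degrees $\le2p+1$. By
(1.2.1), each stratum of codimension $p$ contributes $\bQ$ in degree $2p$.
Hence
$$
H^{2p}_{\cT}(B|Y,p)\simto H^{2p}_{\cM}(B|Y,p)=Z^p(B)
\hookrightarrow H^{2p}_{B(\bC)}(Y(\bC),\bQ(p)).
\leqno(4.1.2)
$$
For $z\in Z^p(B)$, we denote by $u_z$ the corresponding element of the first
group, and by $\gamma(z)$ its image in $H^{2p}_{\cT}(Y,p)$. These classes are
compatible with enlarging $B$, and
$$
r\gamma(z)=cl(z).
\leqno(4.1.3)
$$

The tensor product is exact, and
$\bQ_{B|Y}\otimes\bQ_{B'|Y}=\bQ_{B\cap B'|Y}$ for any closed stratified $B,B'$.
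So we have cup products
$$
H^i_{\cT}(B|Y,p)\otimes H^{i'}_{\cT}(B'|Y,p')\to
H^{i+i'}_{\cT}(B\cap B'|Y,p+p').
$$
They commute with enlarging the supports, with pull-backs and with $\For$. For
$B=B'=Y$ the cup product is the Yoneda product, because $\bQ_Y$ is the unit
object. It is commutative in even degrees.

By (4.1.2), an identity between classes of degree $2p$ with support in
codimension $p$ can be checked in singular cohomology. In particular, if
$H_1,\dots,H_p$ are smooth divisors contained in $D$, no two of which have a
common component, then
$$
u_{H_1}\cdots u_{H_p}=u_{H_1\cap\dots\cap H_p}.
\leqno(4.1.4)
$$
Likewise $f^*u_A=u_{f^*A}$ for a morphism $f$ of principal models and a divisor
$A$ supported on $D$.

\no{4.2. Proposition.} {\it Let $(Y,D)$ be principal, and let $Y^c$ be the
union of the strata of codimension $\ge c$. Then $H^i_{\cT}(Y,p)=0$ for $i>2p$,
and
$$
\gamma:Z^p(Y^p)\to H^{2p}_{\cT}(Y,p)
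$$
is surjective. Every element of its kernel is zero in $\CH^p(Y)_{\bQ}$.}

\pf Apply (4.1.1) to $Y^{c+1}\subset Y^c$ for all $c$. By (2.5.2), a stratum of
codimension $c$ contributes nothing if $c>p$, and contributes only in degrees
$\le p+c$ otherwise. This gives the vanishing. It also shows that
$H^{2p}_{\cT}(Y^{p-1}|Y,p)=H^{2p}_{\cT}(Y,p)$, and that the sequence
$$
\bigoplus_{\codim S=p-1}H^{2p-1}_{\cT}(S|Y,p)\buildrel\partial\over\to
Z^p(Y^p)\buildrel\gamma\over\to H^{2p}_{\cT}(Y,p)\to0
$$
is exact.

Let $\xi$ belong to the summand indexed by $S$, and let $Z$ be the closure of
$S$. By functoriality, $\partial\xi$ is also the boundary of $\xi$ in the
sequence (4.1.1) for $Z\setminus S\subset Z$. So it is a divisor on the smooth
variety $Z$, and its image in
$$
H^{2p}_{\cM}(Z|Y,p)=H^2_{\cM}(Z,1)
$$
is zero. By transitivity of the Gysin maps, this image is the cycle class of
$\partial\xi$ on $Z$. Hence $\partial\xi=0$ in $\Pic(Z)_{\bQ}$ by (1.2.2), and
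therefore in $\CH^p(Y)_{\bQ}$.

\no{4.3.} Let $A$ be a divisor supported on $D$, where $(Y,D)$ is a principal
model. By (1.6) and (4.1.3), $\gamma(A)\in H^2_{\cT}(Y,1)$ depends only on the
class of $A$ in $\Pic(Y)_{\bQ}$, and it commutes with pull-backs. Every divisor
on a model becomes supported on the boundary of some principal model. So (1.8)
gives a linear map
$$
\CH^1(\hX)_{\bQ}\to\Ext^2_{\cT(\hX)}(\bQ,\bQ(1)).
$$
If $A$ and $B$ have disjoint supports, then $u_Au_B$ has empty support, and so
$\gamma(A)\gamma(B)=0$. By (3.3), the linear map extends uniquely to a
homomorphism of graded rings
$$
cl^{\cT}:\bigoplus_p\CH^p(\hX)_{\bQ}\to
\bigoplus_p\Ext^{2p}_{\cT(\hX)}(\bQ,\bQ(p)).
$$

\no{4.4. Lemma.} {\it Let $Z$ be the closure of a stratum of codimension $p$ in
a principal model $(Y,D)$. Then $cl^{\cT}[Z]$ is the image of $\gamma(Z)$ in
the limit.}

\pf This is the definition if $p\le1$. Let $p\ge2$, and write
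$D_1\cap\dots\cap D_p=Z\sqcup Z'$, where $D_1,\dots,D_p$ are the components
containing $Z$. Let $f:Y'\to Y$ be the blow-up of $Z$, with exceptional divisor
$E$, and let $D'_a$ be the strict transform of $D_a$. Then
$$
f^*D_a=D'_a+E,\qquad D'_1\cap\dots\cap D'_p=f^{-1}(Z').
$$
By (2.4), we can enlarge $f^{-1}(D)$ so as to get a principal model. From
(4.1.4) we obtain
$$
(f^*u_Z,f^*u_{Z'})=\prod_a(u_{D'_a}+u_E)\quad\hbox{in}\quad
H^{2p}_{\cT}(E|Y',p)\oplus H^{2p}_{\cT}(f^{-1}(Z')|Y',p).
$$
Expand the product. The term $\prod_au_{D'_a}$ lies in the second summand.
Every other term contains $u_E$, and so lies in the first. Forgetting the
supports, we find
$$
f^*\gamma(Z)=\prod_a\gamma(D'_a+E)-\prod_a\gamma(D'_a).
$$
In the Chow ring we have $[Z]=\prod_aD_a-[Z']$, so that
$f^*[Z]=\prod_a(D'_a+E)-\prod_aD'_a$. The assertion follows.

\no{4.5. Theorem.} {\it The map $cl^{\cT}$ is bijective, and
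$r\circ cl^{\cT}=cl$.}

\pf Surjectivity follows from (1.8), (2.4), (4.2) and (4.4).

Let $\alpha\in\CH^p(\hX)_{\bQ}$. By (3.3), $\alpha$ is a polynomial $P$ of
degree $p$ in the classes of the components of $D$, for some principal model
$(Y,D)$. Let $P(\gamma)\in H^{2p}_{\cT}(Y,p)$ be the same polynomial in the
$\gamma(D_a)$. It represents $cl^{\cT}(\alpha)$. If $cl^{\cT}(\alpha)=0$, we
choose the model so that $P(\gamma)=0$, which is possible by (1.8).

In $\Sym^p\Pic(Y)_{\bQ}$, write $P$ as a linear combination of products of very
ample classes. Represent each factor of each product by its own general
hyperplane section. Add these divisors to $D$, and enlarge the result to a
principal pair $(Y,D')$. Let $z$ be the corresponding linear combination of
complete intersections. Then $z$ represents $\alpha$, and by (4.3) and (4.1.4)
the image of $P(\gamma)$ on $(Y,D')$ is $\gamma(z)$.

Hence $r\,cl^{\cT}(\alpha)=cl(\alpha)$ by (4.1.3). If $cl^{\cT}(\alpha)=0$,
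then $\gamma(z)=0$ on $(Y,D')$, and $\alpha=0$ by (4.2).

\medskip
This proves (0.3). The vanishing for $i>2p$ follows from (4.2) and (1.8).
Formula (0.4) follows from the birational invariance of $\CH_0$ for smooth
proper varieties [7, Example 16.1.11]. The proof of Theorem 1 is complete.

\no{4.6. Corollary.} {\it Let $k=\bC$ and $\cM=\MHM$, and let $X$ be smooth,
connected and projective.

\noindent{\rm(i)} A cycle on $X$ is zero in $\CH^p(X)_{\bQ}$ if and only if its
class in $\Ext^{2p}_{\cT(\hX)}(\bQ,\bQ(p))$ is zero.

\noindent{\rm(ii)} An element of $H^{2p}(X(\bC),\bQ(p))$, $p\ge1$, is algebraic
if and only if its pull-back to some model $(Y,D)$ is the class underlying an
exact sequence in $\cT(Y,D)$}
$$
0\to\bQ_Y(p)\to F_1\to\cdots\to F_{2p}\to\bQ_Y\to0.
$$

\pf This follows from (4.5), since $f_*f^*=id$ on Chow groups and on cohomology
for $f:Y\to X$.

\no{4.7. Corollary.} {\it Let $\cM$ be as in {\rm(1.2)}, and let $X$ be smooth,
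connected and projective. The map {\rm(0.2)} is injective {\rm(}resp.\
surjective{\rm)} for every model $Y$ of $X$ if and only if
$$
r:\Ext^{2p}_{\cT(\hX)}(\bQ,\bQ(p))\to\varinjlim H^{2p}_{\cM}(Y,p)
$$
is injective {\rm(}resp.\ surjective{\rm)}.}

\pf By (4.5), $r$ is the inductive limit of the maps (0.2). For a morphism $f$
of models, $f_*f^*=id$ on both sides of (0.2), see Remark (i) of [14, 8.5].
Since $cl$ commutes with $f_*$ and $f^*$, the assertion follows.

\medskip\noindent{\it Remark.} The essential property of Tate sheaves in this
argument is that their weights are even. If sheaves of odd weight are admitted,
the proof of (1.4) gives vanishing only for $i>2n$. Strata of every codimension
$<p$ may then contribute to degrees $2p-1$ and $2p$ in (4.2). For sheaves of
geometric origin, the control of these terms is the subject of the conjectural
vanishing [14, (8.14.2)], which is not addressed here.

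\sect{References}

{\small\parindent=0pt\parskip=2pt
[1] L. Barbieri-Viale, On the Deligne--Beilinson cohomology sheaves,
Ann. K-Theory 1 (2016), 3--17.

[2] A. Beilinson, Height pairing between algebraic cycles, Lecture Notes in
Math. 1289, Springer, 1987, 1--26.

[3] A. Beilinson, How to glue perverse sheaves, ibid., 42--51.

[4] A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers,
Ast\'erisque 100 (1982).

[5] A. Beilinson, R. MacPherson and V. Schechtman, Notes on motivic cohomology,
Duke Math. J. 54 (1987), 679--710.

[6] S. Bloch and A. Ogus, Gersten's conjecture and the homology of schemes,
Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.

[7] W. Fulton, Intersection Theory, second edition, Springer, 1998.

[8] P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France 90
(1962), 323--448.

[9] H. Hironaka, Resolution of singularities of an algebraic variety over a
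field of characteristic zero, Ann. of Math. 79 (1964), 109--326.

[10] D. Holmes, A. Pixton and J. Schmitt, Multiplicativity of the double
ramification cycle, arXiv:1711.10341.

[11] R. Mikami, On tropical cohomology of smooth algebraic varieties,
arXiv:2009.04690.

[12] S. Molcho, R. Pandharipande and J. Schmitt, The Hodge bundle, the
universal 0-section, and the log Chow ring of the moduli space of curves,
arXiv:2101.08824.

[13] L. Positselski, Artin--Tate motivic sheaves with finite coefficients over
an algebraic variety, arXiv:1012.3735.

[14] M. Saito, On the formalism of mixed sheaves, arXiv:math/0611597.

[15] A. Vishik, Isotropic motives, arXiv:1904.09263.
\par}

\end{document}
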